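\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calV}{\mathcal V}
\newcommand{\LR}{L(\mathbb R)}

\title[GLP without the axiom of choice]{Topological Completeness of the Provability Logic GLP without the Axiom of Choice}
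\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the role of the axiom of choice in the topological completeness theorem for Japaridze's logic $\GLP$. Over ZF, the logic $\GLP$ is complete for a countable space if and only if there is a nonprincipal ultrafilter on $\omega$. If $L$ has no weakly compact cardinal, the same equivalence holds for arbitrary spaces. In particular, completeness is independent of $\mathrm{ZF}+\mathrm{DC}$: consistently, the logic of all GLP-spaces is $\GLP+[3]\bot$. On the other hand, a transfer theorem for coherent systems of ultrafilters shows that the axiom of determinacy implies completeness. These results answer a question of Beklemishev and Gabelaia.
\end{abstract}
\maketitle

\section{Introduction}

Japaridze's logic $\GLP$ extends the G\"odel--L\"ob logic $\GL$ to a sequence of modalities $[0],[1],\ldots$, which stand for provability predicates of increasing strength. It is not complete for any class of Kripke frames. Its natural models are the \emph{GLP-spaces}, in which $\langle k\rangle$ is the Cantor derivative of a scattered topology $\tau_k$. We write $\Log(X)$ for the set of formulas valid in such a space $X$. We call $\GLP$ \emph{topologically complete} if it contains every formula valid in all GLP-spaces.

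Beklemishev, Bezhanishvili and Icard~\cite{BBI} proved completeness for two modalities. Beklemishev and Gabelaia~\cite{BG} then proved in ZFC that $\Log(X)=\GLP$ for a countable space $X$. Their theorem was extended to transfinitely many modalities by Fern\'andez-Duque~\cite{FD} and Aguilera~\cite{Aguilera}, and to global consequence by Shamkanov~\cite{Shamkanov}. See also~\cite{AS} for the subsystem $\mathbf J$. A second line of work concerns the derived topologies on the ordinals. Here we mention Blass~\cite{Blass} and Beklemishev~\cite{GLB} for the club topology, and Golshani~\cite{Golshani}, who treated the higher topologies using large cardinals.

The topologies in~\cite{BG} are obtained by repeated applications of Zorn's lemma. In their survey~\cite{BGsurvey}, Beklemishev and Gabelaia raise the question of topological completeness without the full axiom of choice, and in particular under the axiom of determinacy AD. Our two main theorems settle both parts of this question.

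\begin{theorem}\label{thm:main}
The following statements are provable in ZF.
\begin{enumerate}[(1)]
\item There is a countable GLP-space $X$ with $\Log(X)=\GLP$ if and only if there is a nonprincipal ultrafilter on $\omega$.
\item If no ordinal is weakly compact in $L$, then $\GLP$ is topologically complete if and only if there is a nonprincipal ultrafilter on $\omega$.
\item If AD holds, then $\Log(X)=\GLP$ for a well-orderable GLP-space $X$.
\end{enumerate}
\end{theorem}

Under AD every ultrafilter on $\omega$ is principal. Thus the space in (3) is necessarily uncountable and, if AD is consistent, the hypothesis of (2) cannot be dropped.

\begin{theorem}\label{thm:independence}
If ZF is consistent, then it is consistent with $\mathrm{ZF}+\mathrm{DC}$ that the logic of the class of all GLP-spaces is $\GLP+[3]\bot$, a proper extension of $\GLP$.
\end{theorem}

Our starting point is Golshani's transfer theorem~\cite[Section~5]{Golshani}. For a coherent system of stationary sets $E_\xi$, it computes the derivatives of a set $A$ from lower derivatives of its \emph{support}, the set of $\xi$ such that $A$ is large in $E_\xi$. We use this formula as a definition, and we let an arbitrary GLP-space take the place of the ordinal index set. This moves all topologies of the space up by one step and makes room for a new bottom topology. Under AD the required coherent systems come from the club filters. An ultrafilter on $\omega$ lacks the completeness that the transfer argument needs, and we compensate by recording the order in which limits are taken.

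\section{Preliminaries}

We work in ZF unless otherwise stated.

\subsection{The provability logic $\GLP$}

Formulas are built from variables by $\bot$, $\to$ and $[k]$, $k<\omega$, and $\langle k\rangle$ abbreviates $\neg[k]\neg$. The logic $\GLP$ is the least normal polymodal logic containing, for all $k<m$,
\[
 [k]([k]\varphi\to\varphi)\to[k]\varphi,\qquad
 [k]\varphi\to[m]\varphi,\qquad
 \langle k\rangle\varphi\to[m]\langle k\rangle\varphi .
\]
It proves $[k]\varphi\to[m][k]\varphi$ for $k\leq m$. A formula is \emph{consistent} if $\GLP$ does not prove its negation. Let $\varphi^\uparrow$ result from $\varphi$ by changing every $[k]$ to $[k+1]$. This operation takes theorems to theorems.

\begin{lemma}\label{lem:lob}
If $\neg[0]\chi\wedge[0]\psi$ is consistent, then so is $\neg\chi\wedge[0]\chi\wedge\psi\wedge[0]\psi$.
\end{lemma}

\begin{proof}
Otherwise $\psi\wedge[0]\psi$ provably implies $[0]\chi\to\chi$. Then $[0]\psi$ provably implies $[0]([0]\chi\to\chi)$, and hence $[0]\chi$.
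\end{proof}

\subsection{GLP-spaces}

A \emph{GLP-space} is a nonempty set $X$ with scattered topologies $\tau_0\subseteq\tau_1\subseteq\cdots$ such that $d_kA\in\tau_{k+1}$ for all $A\subseteq X$. Here $d_kA$ is the set of $\tau_k$-limit points of $A$. The logic $\GLP$ is sound for these spaces when $\langle k\rangle$ is read as $d_k$.

\begin{proposition}[{\cite[Section~2]{BG}}]\label{prop:operators}
Operators $d_k:\Pow(X)\to\Pow(X)$, $k<\omega$, are the derivatives of a GLP-space if and only if, for all $k$, $A$ and $B$:
\begin{enumerate}[(D1)]
\item $d_k\emptyset=\emptyset$ and $d_k(A\cup B)=d_kA\cup d_kB$;
\item $d_kA=d_k(A\setminus d_kA)$;
\item $d_{k+1}A\subseteq d_kA$;
\item $d_kA\cap d_{k+1}(X\setminus d_kA)=\emptyset$.
\end{enumerate}
\end{proposition}

The proof uses no choice: the closure operator of $\tau_k$ is $c_kA=A\cup d_kA$. We always have $d_kd_kA\subseteq d_kA$. Let
\[
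 \calF^k_x=\{A\subseteq X:x\notin d_k(X\setminus A)\}
\]
be the filter of punctured $\tau_k$-neighborhoods of $x$. It is proper exactly when $x\in d_kX$. Clause (D3) says that $\calF^k_x\subseteq\calF^{k+1}_x$, and (D4) says that $x\in d_kA$ implies $d_kA\in\calF^{k+1}_x$.

Let $X^\beta$ be the $\beta$-th Cantor--Bendixson derivative of $(X,\tau_0)$, and let $r(x)$ be the largest $\beta$ with $x\in X^\beta$. We write $\{r<\gamma\}$ for $\{y:r(y)<\gamma\}$, and similarly for other conditions.

\begin{lemma}\label{lem:rank}
Let $X$ be a GLP-space and $x\in X$.
\begin{enumerate}[(1)]
\item $\{r<r(x)\}\in\calF^k_x$ for all $k$.
\item The sets $\{r<\gamma\}$ and $\{r>\beta\}$ are $\tau_1$-open.
\item If $x\in d_1X$, then $r(x)$ is a nonzero limit ordinal.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) holds because $x\notin d_0X^{r(x)}$. For (2), the first set is the complement of the $\tau_0$-closed set $X^\gamma$, and the second is $d_0X^\beta$. If $r(x)$ is zero or a successor, then (1) and (2) give $\emptyset\in\calF^1_x$. This proves (3).
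\end{proof}

We shall also use the following result. Recall that the club derivative of $A$ consists of the ordinals of uncountable cofinality in which $A$ is stationary.

\begin{theorem}[Beklemishev~\cite{GLB}]\label{thm:GLB}
Assume $V=L$. Every consistent formula in $[0]$ and $[1]$ is satisfiable in $\aleph_\omega$ with the interval and the club topologies.
\end{theorem}

\subsection{Square sequences}

Let $\kappa$ be regular and uncountable. A \emph{$\square(\kappa)$-sequence} assigns a club $C_\alpha\subseteq\alpha$ to each limit $\alpha<\kappa$, so that $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma<\alpha$ is a limit point of $C_\alpha$, and so that there is no thread. A \emph{thread} is a club $C\subseteq\kappa$ with $C\cap\gamma=C_\gamma$ for all its limit points $\gamma<\kappa$.

\begin{theorem}[Todor\v cevi\'c~\cite{Todorcevic}, building on Jensen]\label{thm:square}
Assume ZFC. If $\kappa$ is regular, uncountable and not weakly compact in $L$, then there is a $\square(\kappa)$-sequence.
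\end{theorem}

\begin{corollary}\label{cor:square}
Theorem~\ref{thm:square} holds in ZF.
\end{corollary}

\begin{proof}
Apply the theorem in $\mathrm{HOD}$. Two threads of the resulting sequence in $V$ would have unboundedly many common limit points, and so would be equal. A thread would therefore be ordinal definable and belong to $\mathrm{HOD}$, which is impossible.
\end{proof}

\subsection{Club filters under determinacy}

Call a regular uncountable cardinal $\kappa$ \emph{good} if, for every infinite regular $\mu<\kappa$, the sets $\{\alpha\in C:\cf(\alpha)=\mu\}$, with $C$ club in $\kappa$, generate a $\kappa$-complete ultrafilter. Let $\Theta$ denote $\Theta^{\LR}$, the least nonzero ordinal which is not a surjective image of $\mathbb R$ in $\LR$. The next statement combines several classical theorems.

\begin{theorem}\label{thm:good}
Assume AD. Then $\Theta$ is a cardinal, and the good cardinals below $\Theta$ have order type $\Theta$.
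\end{theorem}

\begin{proof}
By Kechris~\cite{Kechris}, $\LR$ satisfies $\mathrm{AD}+\mathrm{DC}$. Work first in this model. By Kechris, Kleinberg, Moschovakis and Woodin~\cite{KKMW}, unboundedly many $\kappa<\Theta$ satisfy $\kappa\to(\kappa)^\kappa_2$. By Kleinberg~\cite{Kleinberg}, each such uncountable $\kappa$ is good. Since $\Theta$ is regular in $\LR$, the conclusion holds there.

By the Moschovakis coding lemma, every bounded subset of $\Theta$ lies in $\LR$. Hence $\Theta$ is a cardinal in $V$. Goodness of $\kappa<\Theta$ concerns only subsets of $\kappa\times\kappa$, so it also passes to $V$. See~\cite[Section~28]{Kanamori} for background on these facts.
\end{proof}

\section{Lifts of GLP-spaces}

In this section we reduce completeness to one operation on spaces. A \emph{pointed space} is a GLP-space $X$ with a distinguished point $e_X$. It is \emph{rooted} if $e_X\in d_0\{x\}$ for all $x\neq e_X$. In a rooted space, if $[0]\psi$ holds at the root, then $\psi$ holds at every other point. Moreover $d_0\{e_X\}=\emptyset$, since by Lemma~\ref{lem:rank}(1) all other points have smaller rank than the root.

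\begin{definition}\label{def:lift}
Let $Z$ be a pointed space and let $X_1,\ldots,X_p$ be GLP-spaces, where $p\geq0$. A \emph{lift of $Z$ over $X_1,\ldots,X_p$} is a rooted space $X=Y\sqcup X_1\sqcup\cdots\sqcup X_p$ with a map $\pi:Y\to Z$ such that $\pi^{-1}\{e_Z\}=\{e_X\}$ and, for all $A\subseteq X$ and $k<\omega$:
\begin{enumerate}[(L1)]
\item $d_kA\cap X_j$ is the $k$-th derivative of $A\cap X_j$ in $X_j$;
\item if $A$ meets some $X_j$, then $Y\subseteq d_0A$;
\item if $A\cap Y=\pi^{-1}B$, then $d_{k+1}A\cap Y=\pi^{-1}(d_kB)$.
\end{enumerate}
\end{definition}

A class of pointed spaces is \emph{$n$-complete} if it has the following property. Whenever $\chi$ and $\psi$ use only modalities below $n$ and $\chi\wedge[0]\psi$ is consistent, some member $Z$ has a valuation which makes $\chi$ true at $e_Z$ and $\psi$ true at all other points. Every class containing the one-point space is $0$-complete.

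The next proof rests on the familiar fact that the higher modalities do not change the truth values of $[0]$-formulas; compare~\cite{Ignatiev,Kripke}.

\begin{proposition}\label{prop:step}
Let $\calZ$ be an $n$-complete class and let $\calK$ be a class of rooted spaces. Suppose that each member of $\calZ$ has a lift in $\calK$ over each finite list of members of $\calK$. Then every consistent formula in $[0],\ldots,[n]$ is satisfiable at the root of a member of $\calK$. In particular, $\calK$ is $(n+1)$-complete.
\end{proposition}

\begin{proof}
Let $\Phi$ be the set of subformulas of the given formula. Call $t\subseteq\Phi$ a \emph{type} if
\[
 \theta_t=\bigwedge_{\psi\in t}\psi\wedge\bigwedge_{\psi\in\Phi\setminus t}\neg\psi
\]
is consistent, and put $b(t)=\{\psi:[0]\psi\in t\}$. It suffices to satisfy $\theta_t$ at the root of a member of $\calK$, for each type $t$. We use downward induction on $|b(t)|$.

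Let $[0]\chi_1,\ldots,[0]\chi_p$ list the $[0]$-formulas in $\Phi\setminus t$. By Lemma~\ref{lem:lob}, for each $j$ there is a type $t_j$ with $\chi_j\notin t_j$, $b(t)\subseteq t_j$ and $b(t)\cup\{\chi_j\}\subseteq b(t_j)$. The induction hypothesis gives $X_j\in\calK$ and a valuation under which $\chi_j$ fails at the root and all members of $b(t)$ hold everywhere.

Define a translation $\psi\mapsto\psi^t$ which fixes the variables and commutes with the Boolean connectives. Let $([k+1]\psi)^t=[k]\psi^t$, and let $([0]\psi)^t$ be $\top$ or $\bot$ according as $[0]\psi\in t$ or not. Let $\beta$ be the conjunction of the formulas $\neg[0]\chi_j$ and the formulas $[0]\psi$, $\psi\in b(t)$. Since $\GLP\vdash\beta\to[k+1]\beta$ for all $k$, an induction on $\psi\in\Phi$ gives
\[
 \GLP\vdash\beta\to\bigl(\psi\leftrightarrow(\psi^t)^\uparrow\bigr).
\]
Using also $[0]\psi\to[1]\psi$, we obtain
\[
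 \GLP\vdash\theta_t\to\Bigl((\theta_t)^t\wedge[0]\bigwedge_{\psi\in b(t)}\psi^t\Bigr)^{\!\uparrow}.
\]
Hence the formula inside the large parentheses is consistent. So there are $Z\in\calZ$ and a valuation under which $(\theta_t)^t$ holds at $e_Z$ and every $\psi^t$, $\psi\in b(t)$, holds at all other points.

Let $X\in\calK$ be a lift of $Z$ over $X_1,\ldots,X_p$. Use the given valuations on the $X_j$, and pull the valuation of $Z$ back to $Y$. By (L1), truth in $X_j$ is unchanged. We claim that for $\psi\in\Phi$ and $y\in Y$,
\[
 X,y\models\psi\quad\Longleftrightarrow\quad Z,\pi(y)\models\psi^t .
\]
We argue by induction on $\psi$. Variables and Boolean connectives are immediate, and (L3) handles $[k+1]$. Each $[0]\chi_j$ fails throughout $Y$ by (L2). If $[0]\psi\in t$, then $\psi$ holds in every $X_j$ and, by the induction hypothesis, on $Y\setminus\{e_X\}$. As $d_0\{e_X\}=\emptyset$, the formula $[0]\psi$ holds everywhere. This proves the claim, and therefore $\theta_t$ holds at $e_X$.
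\end{proof}

Induction on $n$, with $\calZ=\calK$, gives our completeness criterion.

\begin{corollary}\label{cor:criterion}
Let $\calK$ be a set of rooted spaces containing the one-point space. Suppose that each member of $\calK$ has a lift in $\calK$ over each finite list of members of $\calK$. Then the logic of the topological sum of $\calK$ is $\GLP$.
\end{corollary}

\begin{definition}
A pointed space $Y$ is \emph{graded} by $h:Y\to\On$ if $h(y)<h(e_Y)$ for all $y\neq e_Y$, and each filter $\calF^0_y$ contains $\{h<h(y)\}$ and all the sets $\{h>\beta\}$, $\beta<h(y)$.
\end{definition}

\begin{lemma}\label{lem:graded}
Suppose $Y$ is graded, $Z$ is a pointed space, and $\pi:Y\to Z$ satisfies $\pi^{-1}\{e_Z\}=\{e_Y\}$ and $d_k\pi^{-1}B=\pi^{-1}d_kB$ for all $k$ and $B$. Then $Z$ has a lift over any $X_1,\ldots,X_p$, with underlying set $Y\sqcup X_1\sqcup\cdots\sqcup X_p$.
\end{lemma}

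\begin{proof}
Write $d^Y_k$ for the operators of $Y$. On the $X_j$, define $d_k$ by (L1). For $y\in Y$ put
\begin{align*}
 y\in d_0A&\iff A\text{ meets }X_1\cup\cdots\cup X_p\cup\{h<h(y)\},\\
 y\in d_{k+1}A&\iff y\in d^Y_k(A\cap Y).
\end{align*}
Only the instances of (D1)--(D4) with $k=0$, at points $y\in Y$, are not inherited. Clause (D1) is clear. Clause (D3) holds because $\{h<h(y)\}$ is a punctured neighborhood of $y$ in $Y$.

For (D2) and (D4), suppose $y\in d_0A$. If $A$ meets some $X_j$, then an isolated point of $A\cap X_j$ witnesses $y\in d_0(A\setminus d_0A)$, and (D4) holds since $Y\subseteq d_0A$. Otherwise take $a\in A$ with $h(a)$ least. Then $a\notin d_0A$ and $h(a)<h(y)$, which gives (D2). Also $d_0A$ contains $\{h>h(a)\}$, which gives (D4).

The point $e_Y$ is a root, and (L2) and (L3) hold by construction.
\end{proof}

\section{The transfer theorem}

We now produce the graded spaces required by Lemma~\ref{lem:graded}. The following is an ultrafilter version of the coherent reflection systems of~\cite{Golshani}. The support map and Lemma~\ref{lem:support} are modeled on that paper.

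\begin{definition}\label{def:coherent}
A \emph{coherent system of length $\rho$ at $\lambda$} consists of pairwise disjoint sets $E_\xi$, $\xi\leq\rho$, of nonzero ordinals, with $E_\rho=\{\lambda\}$ and $E_\xi\subseteq\lambda$ for $\xi<\rho$, together with ultrafilters $U(\alpha,\xi)$ on $E_\xi$, for $\xi<\eta\leq\rho$ and $\alpha\in E_\eta$. We require:
\begin{enumerate}[(C1)]
\item $E_\xi\cap(\beta,\alpha)\in U(\alpha,\xi)$ for every $\beta<\alpha$;
\item if $\zeta<\xi<\eta$, $\alpha\in E_\eta$ and $A\in U(\alpha,\zeta)$, then
\[
 \{\gamma\in E_\xi:A\in U(\gamma,\zeta)\}\in U(\alpha,\xi).
\]
\end{enumerate}
The system is \emph{$Z$-closed} if each $U(\alpha,\xi)$ is closed under intersections of families indexed by the set $Z$.
\end{definition}

Fix a rooted space $Z$ and a $Z$-closed coherent system of length $\rho=r(e_Z)$. Put $Z_\eta=\{z\in Z:r(z)<\eta\}$ and
\[
 Y=\{(\alpha,z):z\in Z,\ \alpha\in E_{r(z)}\},\qquad e_Y=(\lambda,e_Z).
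\]
Let $h$ and $\pi$ be the first and second projections. For $A\subseteq Y$, write $A_z=\{\gamma:(\gamma,z)\in A\}$. For $\alpha\in E_\eta$, the \emph{support of $A$ at $\alpha$} is
\[
 \sigma_\alpha(A)=\{z\in Z_\eta:A_z\in U(\alpha,r(z))\}.
\]
Thus $\sigma_\alpha:\Pow(Y)\to\Pow(Z_\eta)$ is a Boolean homomorphism.

\begin{lemma}\label{lem:support}
Suppose $A\subseteq Y$, $\xi<\eta$ and $\alpha\in E_\eta$. Then $\sigma_\gamma(A)=\sigma_\alpha(A)\cap Z_\xi$ for $U(\alpha,\xi)$-almost all $\gamma$.
\end{lemma}

\begin{proof}
Fix $z\in Z_\xi$. Apply (C2) to whichever of $A_z$ and its complement lies in $U(\alpha,r(z))$. This shows that $\sigma_\gamma(A)$ and $\sigma_\alpha(A)$ agree at $z$ for almost all $\gamma$. Now intersect over all $z\in Z_\xi$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Define operators on $\Pow(Y)$ by
\[
 (\alpha,z)\in d_kA\quad\Longleftrightarrow\quad z\in d_k\,\sigma_\alpha(A).
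\]
Then, for all $A\subseteq Y$, $k<\omega$ and $\alpha\in E_\eta$,
\[
 \sigma_\alpha(d_kA)=\bigl(d_k\,\sigma_\alpha(A)\bigr)\cap Z_\eta. \tag{Transfer}
\]
These operators make $Y$ a GLP-space graded by $h$, and $d_k\pi^{-1}B=\pi^{-1}d_kB$ for all $B\subseteq Z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank}(1), whether $z\in d_kB$ depends only on $B\cap Z_{r(z)}$. We use this fact throughout.

Let $z\in Z_\eta$. By Lemma~\ref{lem:support}, for $U(\alpha,r(z))$-almost all $\gamma$,
\[
 (\gamma,z)\in d_kA\iff z\in d_k\,\sigma_\gamma(A)\iff z\in d_k\,\sigma_\alpha(A).
\]
This proves (Transfer).

Next fix $(\alpha,z)\in Y$, and put $B=\sigma_\alpha(A)$. By (Transfer),
\[
 \sigma_\alpha(A\setminus d_kA)=B\setminus d_kB,\qquad
 \sigma_\alpha(Y\setminus d_kA)=Z_{r(z)}\setminus d_kB .
\]
So (D2) and (D4) for $A$ at $(\alpha,z)$ follow from the same clauses for $B$ at $z$. Clauses (D1) and (D3) are immediate from the definition.

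By (C1), the sets $\{h\geq\alpha\}$ and $\{h\leq\beta\}$, for $\beta<\alpha$, have empty support at $\alpha$. Their complements therefore lie in $\calF^0_{(\alpha,z)}$. Since $e_Z$ is the only point of rank $\rho$, it follows that $h$ is a grading. The last assertion holds because $\sigma_\alpha(\pi^{-1}B)=B\cap Z_{r(z)}$ for every $B\subseteq Z$.
\end{proof}

\section{Completeness of $\GLP$ under determinacy}

\begin{lemma}\label{lem:ADsystem}
Let $\langle\kappa_\xi:\xi\leq\rho\rangle$ be an increasing sequence of good cardinals. From it one can define a coherent system of length $\rho$ at $\kappa_\rho$ whose ultrafilters are $\kappa_0$-complete.
\end{lemma}

\begin{proof}
Let $E_\xi=\{\alpha\leq\kappa_\rho:\cf(\alpha)=\kappa_\xi\}$. For $\xi<\eta$ and $\alpha\in E_\eta$, let $U(\alpha,\xi)$ be the filter on $E_\xi$ generated by the sets $C\cap E_\xi$, with $C$ club in $\alpha$. An increasing continuous cofinal map from $\kappa_\eta$ to $\alpha$ preserves the cofinalities of limit ordinals and carries the club filter to the club filter. As $\kappa_\eta$ is good, $U(\alpha,\xi)$ is a $\kappa_\eta$-complete ultrafilter.

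Clause (C1) is clear. If a club $C$ witnesses $A\in U(\alpha,\zeta)$, then $C\cap\gamma$ witnesses $A\in U(\gamma,\zeta)$ for every limit point $\gamma\in E_\xi$ of $C$. This gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $Z,X_1,\ldots,X_p$ be rooted spaces whose underlying sets are ordinals below $\Theta$. The rank function maps $Z$ onto $\rho+1$, where $\rho=r(e_Z)$, so $\rho<\Theta$. By Theorem~\ref{thm:good}, the first $\rho+1$ good cardinals above $|Z|$ lie below $\Theta$. Lemma~\ref{lem:ADsystem} turns them into a $Z$-closed coherent system.

Theorem~\ref{thm:transfer} and Lemma~\ref{lem:graded} now give a lift of $Z$ over $X_1,\ldots,X_p$. Order $Y$ lexicographically and place it after the $X_j$. This identifies the lift with a rooted space on an ordinal below $\Theta$.

No choices were made in this construction. Let $\calK$ be the set of spaces obtained from the one-point space by finitely many applications of it. Then $\calK$ is countable, and its topological sum is well-orderable. Corollary~\ref{cor:criterion} completes the proof.
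\end{proof}

\section{Completeness of $\GLP$ for a countable space}
\label{sec:countable}

Fix a nonprincipal ultrafilter $U$ on $\omega$. The proof of Lemma~\ref{lem:support} does not apply to ultrafilters built from $U$, since they are not countably complete. We therefore carry out the transfer on combinatorial presentations of spaces. These are related to Ignatiev's frame~\cite{Ignatiev} and to Beklemishev's blow-ups~\cite{Kripke}.

\begin{definition}
A \emph{skeleton} is a set $W$ equipped with a subset $X$ of \emph{points}, a root $e\in X$, binary relations $R_k$ for $k<\omega$, a function $o:W\to\On$, and a sequence $\langle w[i]:i<\omega\rangle$ in $W$ for each $w\in W\setminus X$. We require the following.
\begin{enumerate}[(S1)]
\item There is a map $\|\cdot\|:W\to\On$ such that $\|w[i]\|<\|w\|$, and $\|v\|<\|w\|$ whenever $wR_kv$.
\item We have $o(w[i])\leq o(w)$. If $wR_0v$, then $o(v)<o(w)$. If $wR_kv$ and $k>0$, then $o(v)=o(w)$. Also $eR_0x$ for every point $x\neq e$.
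\item If $w\notin X$ and $wR_kv$, then either
 \begin{enumerate}[(a)]
 \item $w[i]\,R_k\,v$ for all large $i$, or
 \item $k>0$, $v\notin X$, and $w[i]\,R_k\,v[i]$ for all large $i$.
 \end{enumerate}
\item If $x\in X$ and $xR_{k+1}w$, then $w\notin X$, $x\,R_k\,w[i]$ for all large $i$, and $xR_kv$ implies $wR_kv$ for every $v$.
\end{enumerate}
\end{definition}

Each $w\in W$ names an ultrafilter $u(w)$ on $X$, defined by recursion on $\|w\|$. If $w$ is a point, then $u(w)$ is principal at $w$. Otherwise
\[
 A\in u(w)\quad\Longleftrightarrow\quad\{i:A\in u(w[i])\}\in U .
\]
Note that $\{x:\|x\|\leq\|w\|\}\in u(w)$. So we may define $d_kA$, by recursion on $\|x\|$, by the formula
\[
 x\in d_kA\quad\Longleftrightarrow\quad c_kA\in u(v)\text{ for some }v\text{ with }xR_kv,
\]
where $c_kA=A\cup d_kA$.

\begin{lemma}\label{lem:reflect}
If $wR_kv$ and $c_kA\in u(v)$, then $d_kA\in u(w)$.
\end{lemma}

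\begin{proof}
Use induction on $\|w\|$. For a point $w$ this is the definition of $d_k$. Otherwise apply (S3). In case (a), $d_kA\in u(w[i])$ for all large $i$. In case (b), $c_kA\in u(v[i])$ for $U$-almost all $i$, and hence $d_kA\in u(w[i])$ for $U$-almost all $i$.
\end{proof}

\begin{lemma}
With these operators, $X$ is a GLP-space with root $e$.
\end{lemma}

\begin{proof}
We verify each of (D1)--(D4) at $x$ by induction on $\|x\|$. By the induction hypothesis, the equalities
\[
 c_k\emptyset=\emptyset,\qquad c_k(A\cup B)=c_kA\cup c_kB,\qquad c_kA=c_k(A\setminus d_kA)
\]
hold on the points of smaller norm. This gives (D1) and (D2) at $x$.

For (D3), let $w$ witness $x\in d_{k+1}A$. By the induction hypothesis, $c_kA\in u(w)$. By (S4), there is $i$ with $c_kA\in u(w[i])$ and $x\,R_k\,w[i]$. So $x\in d_kA$.

For (D4), let $B=X\setminus d_kA$. Suppose that $v$ witnesses $x\in d_kA$ and that $w$ witnesses $x\in d_{k+1}B$. By the induction hypothesis, $c_{k+1}B$ agrees with $B$ on the points of smaller norm, so $B\in u(w)$. But $wR_kv$ by (S4), and Lemma~\ref{lem:reflect} gives $d_kA\in u(w)$. This is a contradiction.

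Finally, $e$ is a root by (S2).
\end{proof}

For a countable ordinal $\alpha>0$, let $\ell(\alpha)$ be the unique $\eta$ such that $\alpha$ has the form $\gamma+\omega^\eta$. If $\eta=\xi+1$, put $\alpha_i=\gamma+\omega^\xi\cdot(i+1)$. If $\eta$ is a nonzero limit, put $\alpha_i=\gamma+\omega^{\eta_i}$, where $\langle\eta_i:i<\omega\rangle$ increases to $\eta$. In both cases the $\alpha_i$ increase to $\alpha$, and for each $\xi<\ell(\alpha)$ we have $\ell(\alpha_i)\geq\xi$ for all large $i$. Below any countable bound these sequences can be fixed simultaneously. Call a skeleton \emph{small} if it is countable and its function $o$ is bounded by a countable ordinal.

\begin{theorem}\label{thm:skeleton}
Let $W,W_1,\ldots,W_p$ be small skeletons, with associated spaces $Z,X_1,\ldots,X_p$. There is a small skeleton, defined without reference to $U$, whose space is a lift of $Z$ over $X_1,\ldots,X_p$.
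\end{theorem}

\begin{proof}
Let $e$ be the root of $W$ and let $\rho=o(e)$. Put
\begin{align*}
 W^*&=\{(\alpha,w):1\leq\alpha\leq\omega^\rho,\ w\in W,\ o(w)\leq\ell(\alpha)\},\\
 Y&=\{(\alpha,z)\in W^*:z\in Z,\ o(z)=\ell(\alpha)\}.
\end{align*}
The new skeleton is $W^*\sqcup W_1\sqcup\cdots\sqcup W_p$, where each $W_j$ keeps its structure. The points in $W^*$ are the members of $Y$, and the root is $(\omega^\rho,e)$.

Let $(\alpha,w)$ be $R_0$-related to all $(\beta,v)\in W^*$ with $\beta<\alpha$, and to all members of the $W_j$. Let it be $R_{k+1}$-related to the pairs $(\alpha,v)$ with $wR_kv$. These pairs belong to $W^*$ by (S2). For $(\alpha,w)\notin Y$ define
\[
 (\alpha,w)[i]=
 \begin{cases}
 (\alpha_i,w)&\text{if }o(w)<\ell(\alpha),\\
 (\alpha,w[i])&\text{if }o(w)=\ell(\alpha).
 \end{cases}
\]
In the first case finitely many terms may fall outside $W^*$. We replace them by the first term which lies in $W^*$. Take a countable $\delta$ bounding $o$ on the $W_j$, and put $o(\alpha,w)=\delta+\alpha$.

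For (S1), use $\|(\alpha,w)\|=\nu\cdot\alpha+\|w\|$, where $\nu$ exceeds all the old norms. For (S2), note that $e$ is the only point of $Z$ with $o$-value $\rho$, and that $\omega^\rho$ is the only $\alpha\leq\omega^\rho$ with $\ell(\alpha)=\rho$. The rest of (S2) is clear.

Clause (S3)(a) holds for $R_0$ because the $\alpha_i$ converge to $\alpha$. Suppose next that $(\alpha,w)\notin Y$ and $wR_kv$. If $o(w)<\ell(\alpha)$, then also $o(v)<\ell(\alpha)$, and $(\alpha_i,w)R_{k+1}(\alpha_i,v)$ for large $i$ gives (b). If $o(w)=\ell(\alpha)$, then $w\notin Z$, and we apply (S3) in $W$. Alternative (a) passes directly to $W^*$. In alternative (b) we have $k>0$, so $o(v)=\ell(\alpha)$. Then $(\alpha,v)[i]=(\alpha,v[i])$, and (b) passes to $W^*$ as well.

For (S4), let $(\alpha,z)\in Y$. If $zR_0w$, then $o(w)<\ell(\alpha)$. So $(\alpha,w)$ is not a point, and each $(\alpha,w)[i]$ is an $R_0$-successor of $(\alpha,z)$. Also $(\alpha,w)$ and $(\alpha,z)$ have the same $R_0$-successors. If $zR_{k+1}w$, then $o(w)=\ell(\alpha)$ and $w\notin Z$, and the required statements follow from (S4) in $W$.

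Now let $\pi:Y\to Z$ be the second projection. The root is the only preimage of $e$, and (L1) and (L2) are immediate. An induction on the norm, following the two cases in the definition of $(\alpha,w)[i]$, shows that
\[
 \pi^{-1}C\in u(\alpha,w)\quad\Longleftrightarrow\quad C\in u(w)\qquad(C\subseteq Z).
\]
Suppose $A\cap Y=\pi^{-1}B$. We prove (L3) at $(\alpha,z)$ by induction on its norm. If $zR_kv$, then $u(\alpha,v)$ concentrates on points of $Y$ of smaller norm, and on these $c_{k+1}A$ agrees with $\pi^{-1}c_kB$. Hence $c_{k+1}A\in u(\alpha,v)$ if and only if $c_kB\in u(v)$. It follows that $(\alpha,z)\in d_{k+1}A$ if and only if $z\in d_kB$.
\end{proof}

\begin{corollary}\label{cor:countable}
If there is a nonprincipal ultrafilter on $\omega$, then $\Log(X)=\GLP$ for a countable GLP-space $X$.
\end{corollary}

\begin{proof}
Working in $L$, close the one-point skeleton under the construction of Theorem~\ref{thm:skeleton}. The disjoint union of the resulting skeletons is countable in $L$, and hence in $V$. Now form their spaces in $V$ using $U$, and apply Corollary~\ref{cor:criterion}.
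\end{proof}

In particular, $\GLP$ proves none of the formulas $[k]\bot$. Indeed, a lift of $Z$ has a $\tau_{k+1}$-limit point whenever $Z$ has a $\tau_k$-limit point, and the construction can be carried out in $L$.

\section{Incompleteness of $\GLP$}

We now show that ultrafilters can be recovered from GLP-spaces. The first lemma uses the reflection property of non-isolated points which is studied in~\cite{BGsurvey}.

\begin{lemma}\label{lem:ultra}
Let $\langle O_i:i\in I\rangle$ be pairwise disjoint $\tau_k$-open subsets of a GLP-space, and write $O[a]=\bigcup_{i\in a}O_i$. If $x\in d_{k+1}O[I]$, then
\[
 \calV=\{a\subseteq I:x\in d_{k+1}O[a]\}
\]
is an ultrafilter on $I$. Moreover, $x\notin d_kO[I\setminus a]$ for every $a\in\calV$.
\end{lemma}

\begin{proof}
Suppose $a\in\calV$ and $x\in d_kO[I\setminus a]$. Then $d_kO[I\setminus a]$ belongs to $\calF^{k+1}_x$, so it meets $O[a]$. This is impossible, since $O[a]$ is $\tau_k$-open and disjoint from $O[I\setminus a]$. This proves the last assertion. By (D3), $\calV$ never contains both a set and its complement. Together with (D1) and $I\in\calV$, this shows that $\calV$ is an ultrafilter.
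\end{proof}

\begin{proposition}\label{prop:omega}
If $X$ is a countable GLP-space and $\tau_2$ is not discrete, then there is a nonprincipal ultrafilter on $\omega$.
\end{proposition}

\begin{proof}
Let $x\in d_2X$. Then $r(x)$ is a countable limit ordinal. Choose $0=\delta_0<\delta_1<\cdots$ cofinal in $r(x)$, with $\delta_i$ a successor for $i>0$. By Lemma~\ref{lem:rank}, the sets $O_i=\{\delta_i\leq r<\delta_{i+1}\}$ are $\tau_1$-open, their union lies in $\calF^1_x$, and $x\notin d_1O_i$ for every $i$. So Lemma~\ref{lem:ultra} applies with $k=1$, and $\calV$ is nonprincipal.
\end{proof}

\begin{remark}
In this proof, $a\in\calV$ if and only if $O[a]\cup\{x\}\in\tau_1$. Thus, in ZFC, the topology $\tau_1$ of a countable space with logic $\GLP$ is never a Borel subset of $\Pow(X)$.
\end{remark}

\begin{lemma}\label{lem:club}
Assume that every ultrafilter on an ordinal is principal. Let $X$ be a GLP-space and $x\in d_2X$. Then $r^{-1}C\in\calF^2_x$ for every club $C\subseteq r(x)$, and $\cf(r(x))>\omega$.
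\end{lemma}

\begin{proof}
For $\zeta\in C$, let $O_\zeta$ be the set of $y$ such that $r(y)\notin C$ and $\zeta$ is the least member of $C$ above $r(y)$. By Lemma~\ref{lem:rank}(2), these disjoint sets are $\tau_1$-open, and $x\notin d_1O_\zeta$. If $x\in d_2O[C]$, then Lemma~\ref{lem:ultra} gives a nonprincipal ultrafilter on $C$. Hence $x\notin d_2O[C]$, and
\[
 r^{-1}C=\{r<r(x)\}\setminus O[C]\in\calF^2_x .
\]
An ordinal of cofinality $\omega$ has two disjoint clubs. Since $\calF^2_x$ is proper, it follows that $\cf(r(x))>\omega$.
\end{proof}

\begin{theorem}\label{thm:thread}
Assume that every ultrafilter on an ordinal is principal. If $X$ is a GLP-space and $x\in d_3X$, then $\cf(r(x))$ is weakly compact in $L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:club}, $\kappa=\cf(r(x))$ is uncountable. Suppose it is not weakly compact in $L$. By Corollary~\ref{cor:square}, there is a $\square(\kappa)$-sequence $\langle C_\alpha\rangle$. We shall construct a thread.

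Fix an increasing continuous cofinal map $g:\kappa\to r(x)$. For $\beta<\kappa$, let $P_\beta$ be the set of $y\in X$ such that $r(y)=g(\alpha_y)$ for some limit ordinal $\alpha_y\in(\beta,\kappa)$. By Lemma~\ref{lem:club}, $P_\beta\in\calF^2_x\subseteq\calF^3_x$. For $y\in P_\beta$, let $f_\beta(y)$ be the initial segment of $C_{\alpha_y}$ whose largest element is $\min(C_{\alpha_y}\setminus\beta)$.

We claim that the fibers of $f_\beta$ are $\tau_2$-open. Let $y\in P_\beta$. We may assume that $y$ is not $\tau_2$-isolated. By Lemma~\ref{lem:club}, $\cf(\alpha_y)>\omega$. So the limit points of $C_{\alpha_y}$ between $\max f_\beta(y)$ and $\alpha_y$ form a club $D\subseteq\alpha_y$. By the same lemma, $r^{-1}(g[D])\in\calF^2_y$. Every $y'$ in this set belongs to $P_\beta$ and satisfies $C_{\alpha_{y'}}=C_{\alpha_y}\cap\alpha_{y'}$. Hence $f_\beta(y')=f_\beta(y)$, which proves the claim.

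The value $f_\beta(y)$ depends only on $\alpha_y$, so the range of $f_\beta$ is well-orderable. Apply Lemma~\ref{lem:ultra} to the fibers, with $k=2$. The resulting ultrafilter is principal. Therefore there is a unique set $s_\beta$ such that
\[
 \{y\in P_\beta:f_\beta(y)=s_\beta\}\in\calF^3_x .
\]
Since $\calF^3_x$ is proper, any two of the sets $s_\beta$ are initial segments of a single $C_\alpha$. Each $s_\beta$ is closed and $\max s_\beta\geq\beta$. Thus $C=\bigcup_{\beta<\kappa}s_\beta$ is a club, and each $s_\beta$ is an initial segment of $C$.

Let $\gamma<\kappa$ be a limit point of $C$. Choose $\alpha>\gamma$ such that $s_\gamma$ is an initial segment of $C_\alpha$. Then $\gamma$ is a limit point of $C_\alpha$, so $C\cap\gamma=C_\alpha\cap\gamma=C_\gamma$. Hence $C$ is a thread, a contradiction.
\end{proof}

\begin{corollary}\label{cor:three}
Suppose that there is no nonprincipal ultrafilter on $\omega$, and that no ordinal is weakly compact in $L$. Then $[3]\bot$ is valid in every GLP-space.
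\end{corollary}

\begin{proof}
By Theorem~\ref{thm:thread}, it suffices to show that no ordinal carries a nonprincipal ultrafilter. Otherwise, let $\mu>\omega$ be the least ordinal which carries one, say $\calV$. A partition of $\mu$ into fewer than $\mu$ sets outside $\calV$ would project $\calV$ to a nonprincipal ultrafilter on a smaller ordinal. So $\calV$ is $\mu$-complete. Then $\mu$ is measurable in $L[\calV]$, and hence weakly compact in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The ultrafilter is sufficient by Corollary~\ref{cor:countable}. Since $\GLP$ proves neither $[2]\bot$ nor $[3]\bot$, it is necessary by Proposition~\ref{prop:omega} and Corollary~\ref{cor:three}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Start with a model of $V=L$ with no weakly compact cardinal. Let $G$ add $\omega_1$ Cohen reals, and put $N=\LR^{L[G]}$. Then $N$ satisfies $\mathrm{ZF}+\mathrm{DC}$.

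We recall Feferman's argument~\cite{Feferman} that $N$ has no nonprincipal ultrafilter on $\omega$. Such an ultrafilter would be definable in $L[G]$ from ordinals and a real in some $L[G{\restriction}\alpha]$, $\alpha<\omega_1$. Some condition in $G$ decides whether it contains the $\alpha$-th Cohen real. Flip all bits of that real which the condition leaves undetermined. This preserves the condition, the extension and the parameters, but it replaces the real by its complement modulo a finite set. This is a contradiction. By Corollary~\ref{cor:three}, every GLP-space in $N$ validates $\GLP+[3]\bot$.

For the converse, note that the forcing is c.c.c. So cofinalities are preserved, and every club in an ordinal of uncountable cofinality contains a constructible club. Hence the interval and club derivatives of a set are the same in each of the models $L$, $N$ and $L[G]$ that contains it.

In $N$, let $\calZ$ consist of the intervals of ordinals below $\aleph_\omega$ which are open and have a largest element. Distinguish this element, let $\tau_0$ and $\tau_1$ be the interval and club topologies, and let the remaining topologies be discrete. By Theorem~\ref{thm:GLB}, a consistent formula $\chi\wedge[0]\psi$ in two modalities holds at some ordinal $\alpha$ under a constructible valuation. Then $\psi$ holds at all other points of some open interval with largest element $\alpha$. So $\calZ$ is $2$-complete.

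Each member of $\calZ$ is graded by the identity map. By Lemma~\ref{lem:graded} and Proposition~\ref{prop:step}, every consistent formula in $[0],[1],[2]$ is satisfiable in a GLP-space in $N$. Finally, modulo $\GLP+[3]\bot$, every formula is equivalent to one in these three modalities, obtained by replacing each $[k]\psi$ with $k\geq3$ by $\top$. So every formula outside $\GLP+[3]\bot$ fails in some GLP-space in $N$.
\end{proof}

\begin{remark}
Weak compactness is the exact hypothesis in Corollary~\ref{cor:three}. Form $N$ as above, but over a model with a weakly compact cardinal $\kappa$. Then $\kappa$ is weakly compact in $L[G]$. So, in $N$, any finitely many stationary subsets of $\kappa$ reflect at a common point. On $\kappa+1$, let $\tau_0$ consist of the initial segments, and let $\tau_1$ and $\tau_2$ be the interval and club topologies. Let $\tau_3$ be generated by $\tau_2$ and the sets $d_2A$, and let the later topologies be discrete. This is a GLP-space in which $\kappa$ is a $\tau_3$-limit point, although $N$ has no nonprincipal ultrafilter on $\omega$.
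\end{remark}

\end{document}
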